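# Generalized Factor Analysis without a Factor Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article gives a distribution theory for low-rank likelihood fits of binary, count, continuous and incomplete data matrices when the data need not have any low-rank structure. We prove that the fitted row coefficients are asymptotically normal around the projections of the true rows on the fitted factor space. The statement concerns the empirical distribution over rows. It holds simultaneously for all stationary points with bounded factors whose smallest singular value dominates the noise level, so no eigengap, uniqueness or global optimization is required. The signal-to-noise ratio and the number of observations per row may diverge arbitrarily slowly, and the conclusion fails when the ratio stays bounded. Sandwich confidence regions are always asymptotically valid in this setting, and they are exact for sparse data. Under a nonlinear version of the eigengap condition, we also obtain an entrywise central limit theorem around the nonrandom best low-rank approximation.

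## 1 Introduction

Large matrices of binary responses, counts and ratings arise in educational testing, economics, network analysis and text mining. A standard summary of such data is an $n\times m$ matrix $\Theta=(\theta_{ij})$ of small rank $k$, chosen to minimize

$$\widehat R(\Theta)=\sum_{i=1}^n\sum_{j=1}^m\ell_{ij}(\theta_{ij}),\tag{1}$$

where $\ell_{ij}$ is the negative (quasi) log-likelihood of entry $(i,j)$. The rank is often chosen for convenience, and the minimization is done by a local algorithm. One would like to know whether standard errors attached to the output mean anything.

Two lines of work bear on this question. The first assumes that the low-rank model is correct. Bai (2003) derived the limit distributions for principal components, and Bai and Ng (2023) and Fan et al. (2024) treated weak factors. Nonlinear likelihoods were studied by Chen et al. (2021), Wang (2022), Li et al. (2023) and Cui and Xu (2026), and for matrix sequences by Kong and Zhang (2024). Recently Huang and Gu (2026) obtained inference for the output of suitably initialized gradient descent with missing data.

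The second line allows the model to be wrong. Ma et al. (2020) gave error bounds for latent space fits, and Davison and Austern (2023) proved convergence of network embeddings under graphon models. For spectral methods, entrywise expansions are available under an eigengap (Abbe et al., 2020; Tang and Cape, 2025).

However, we know of no central limit theorem for a nonlinear low-rank fit whose approximation error does not vanish. Robustness to misspecified structure and uncertainty quantification are also listed as major challenges for low-rank tensor methods by Maleki et al. (2026). The difficulty lies in the Hessian. Under a correct model its expectation is an information matrix, which is positive definite once the rotation of the factors is fixed. Under a wrong model it contains an indefinite residual term of the same order. The population problem may then have several minimizers, or a continuum of them, and an algorithm may stop at none of them.

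The first contribution of this paper is a central limit theorem that does not use this Hessian. The mean matrix is arbitrary, and the conditions placed on the fit can be checked from the output. We show that all approximately stationary points with enough signal have column factors close to one of $e^{o(n)}$ nonrandom matrices. A choice among so few candidates cannot distort the distribution of $n$ independent row statistics. The argument borrows the Gaussian-width measure of complexity from nonlinear large deviations (Chatterjee and Dembo, 2016; Eldan, 2018) and the description-length principle of adaptive data analysis (Dwork et al., 2015).

The second contribution is the range of validity. The $k$th singular value of the fit need only exceed the noise level by a diverging factor, with no logarithm, and we show that a bounded factor is not enough. The price is that our conclusions are averages over rows, in the sense of average coverage (Armstrong et al., 2022). They apply to a prescribed row when the rows are exchangeable.

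The third contribution is an entrywise limit theorem for the constrained maximum likelihood estimator around the best rank-$k$ approximation of the truth. It requires a gap condition, which holds automatically under a correct model and follows from the usual eigengap for least squares.

Section 2 introduces the method and the assumptions. Section 3 states the results and Section 4 concludes. The proofs are in the Supplementary Material.

## 2 Methodology and Set Up

### 2.1 Methodology

The $\ell_{ij}$ are random functions on $\mathbb R$. Put $L_{ij}=\mathrm E\ell_{ij}$, $R=\mathrm E\widehat R$ and $\omega_{ij}(\theta)=\operatorname{Var}\ell'_{ij}(\theta)$. A number $p\in(0,1]$ gives the order of the information in one entry. In the examples, $o_{ij}$ indicates that entry $(i,j)$ is observed, and $\mathrm P(o_{ij}=1)\asymp p$.

**Example 1 (Linear).** $\ell_{ij}(\theta)=o_{ij}(\theta-y_{ij})^2/2$. Given $o_{ij}=1$, the $y_{ij}$ are uniformly sub-exponential with variances bounded below.

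**Example 2 (Logit and Probit).** $\ell_{ij}(\theta)=-o_{ij}\{y_{ij}\log F(\theta)+(1-y_{ij})\log(1-F(\theta))\}$, where $F$ is the logistic or normal distribution function. The probabilities $\mathrm P(y_{ij}=1\mid o_{ij}=1)$ are arbitrary numbers bounded away from 0 and 1.

**Example 3 (Sparse counts and networks).** $\ell_{ij}(\theta)=pe^\theta-y_{ij}\theta$ or $\log(1+pe^\theta)-y_{ij}\theta$, where $y_{ij}$ is Poisson or Bernoulli with mean and variance of order $p$.

**Example 4 (Negative sampling).** $\ell_{ij}(\theta)=y_{ij}\log(1+e^{-\theta})+z_{ij}\log(1+e^{\theta})$, with independent counts $y_{ij},z_{ij}$ as in Example 3.

Different entries may be of different types. Set

$$N=n+m,\qquad d=pnm/N,\qquad \gamma=N/n.$$

A *fit* is a matrix $\widehat\Theta$ of rank $k$. We write its singular value decomposition as

$$\widehat\Theta=USV^\top,\qquad U^\top U=nI_k,\quad V^\top V=mI_k,\quad S=\operatorname{diag}(s_1\ge\dots\ge s_k).$$

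Let $u_i,v_j\in\mathbb R^k$ be the rows of $U$ and $V$. The coefficient of row $i$ is $\widehat a_i=Su_i$, so that $\widehat\theta_{ij}=\widehat a_i^\top v_j$. The row scores, the column scores and the signal-to-noise ratio of the fit are

$$g_i=\sum_j\ell'_{ij}(\widehat\theta_{ij})v_j,\qquad h_j=\sum_i\ell'_{ij}(\widehat\theta_{ij})u_i,\qquad \tau=s_k\sqrt{d/\gamma}=\frac{\sigma_k(\widehat\Theta)\sqrt{np}}{n+m},$$

where $\sigma_k$ denotes the $k$th singular value. For $B,t\ge1$, let $\mathcal F(B,t)$ be the random set of fits that satisfy

- **(F1)** $\max_i|u_i|\le B$, $\max_j|v_j|\le B$ and $s_1\le B$;
- **(F2)** $m^{-1}\sum_j\min\{|h_j|/(np),1\}^2\le B/d$ and $n^{-1}\sum_i\min\{|g_i|/\sqrt{mp},1\}\le t^{-1/2}$;
- **(F3)** $\tau\ge t$.

Condition (F1) is the usual boundedness of factors and loadings, imposed here on the output. Condition (F2) holds at every stationary point of (1) among rank-$k$ matrices, including saddle points, because all scores vanish there. It also tolerates early stopping and a few separated rows or columns.

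For $p=1$ and $s_k\asymp1$, the ratio $\tau$ diverges exactly when $m\to\infty$ and $\sqrt m/n\to0$, which is the growth condition of Bai (2003). For $n\asymp m$ and $s_k\asymp1$, it diverges as soon as $np\to\infty$.

Following White (1982) and Berk et al. (2013), we take as target the projection parameter

$$a_i^*=\operatorname*{argmin}_{a\in\mathbb R^k}\sum_jL_{ij}(a^\top v_j).\tag{2}$$

For a likelihood, this is the Kullback–Leibler projection of the true law of row $i$ on the fitted factor space. In a correct linear factor model with complete data, $a_i^*$ is the true loading times a matrix common to all rows, as in the classical theory. The matrix $V$ is computed from the same data as $\widehat a_i$, with no sample splitting.

We write $|\cdot|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. For an array $x$ indexed by rows, by columns or by entries, $\|x\|$ is the root mean square of the lengths of its elements, and $\|x\|_\infty$ is their maximum. The rank $k$ is fixed. Positive constants $c,C$ depend only on $k$, $B$ and the constants in the assumptions.

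### 2.2 Set Up Assumptions

**Assumption 1.** Either the $\ell_{ij}$ are independent, or $n=m$ and the pairs $(\ell_{ij},\ell_{ji})$, $i\le j$, are independent.

The second case covers undirected networks and directed networks with reciprocity.

**Assumption 2.** Each $\ell_{ij}$ has $k+2$ continuous derivatives, and for every $K$ there is a constant $C_K$ such that:

1. $M_{ij}=\max_{1\le r\le k+2}\sup_{|\theta|\le K}|\ell_{ij}^{(r)}(\theta)|$ satisfies $\mathrm EM_{ij}^q\le p\,q!\,C_K^q$ for all integers $q\ge1$;
2. $L''_{ij}(\theta)\ge p/C_K$ and $\omega_{ij}(\theta)\ge p/C_K$ for $|\theta|\le K$.

When $n=m$, the diagonal terms may instead be identically zero.

Examples 1–4 satisfy Assumption 2. Neither assumption imposes any relation between the laws of different entries.

The last assumption is used only for the nonrandom target. Let $\mathcal M=\{\Theta:\operatorname{rank}\Theta\le k,\ \|\Theta\|_\infty\le B\}$, let $\Theta^*$ minimize $R$ over $\mathcal M$, and put

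$$\mathcal D(\Theta)=R(\Theta)-R(\Theta^*)-\sum_{i,j}L'_{ij}(\theta^*_{ij})(\theta_{ij}-\theta^*_{ij}).$$

**Assumption 3.** The $\ell_{ij}$ are independent, none is identically zero, $n\asymp m$ and $d\to\infty$. For a constant $c_0>0$:

1. $\|\Theta^*\|_\infty\le B-c_0$, $\sigma_k(\Theta^*)\ge c_0\sqrt{nm}$, and each row of $\Theta^*$ has root mean square at least $c_0$;
2. $R(\Theta)-R(\Theta^*)\ge c_0\mathcal D(\Theta)$ for all $\Theta\in\mathcal M$.

Call the best constant in Assumption 3-2 the *gap*. It is always nonnegative, and it equals one under a correct model.

A positive gap does not require the model to be nearly correct. Take $\ell_{ij}(\theta)=b(\theta)-y_{ij}\theta$ and any mean matrix $\mu$. If $\mu$ is replaced by $(1-s)\mu+s\,b'(\Theta^*)$, the excess risk becomes $(1-s)\{R(\Theta)-R(\Theta^*)\}+s\mathcal D(\Theta)$. Hence every mean matrix is within entrywise distance $O(s)$ of one with gap at least $s$. For least squares with complete data, the same identity gives a gap of at least $1-\sigma_{k+1}(\mu)/\sigma_k(\mu)$, provided the rank-$k$ truncation of $\mu$ lies in $\mathcal M$.

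## 3 Asymptotic Theory

### 3.1 Convergence Rates

Without a gap, a fit need not converge to anything. The following result takes the place of consistency. Let $\mathcal V=\{V:V^\top V=mI_k,\ \|V\|_\infty\le B\}$.

**Proposition 1 (Compression).** *Under Assumptions 1–2, for every $t$ larger than a constant there is a nonrandom set $\mathcal N\subset\mathcal V$ with $\log|\mathcal N|\le Cd/t$ such that, with probability at least $1-e^{-N}$, every fit in $\mathcal F(B,t)$ satisfies*

$$\min_{V^\circ\in\mathcal N}\|V-V^\circ\|\le C(t\gamma)^{-1/2}.$$

Since $d\le n$, there are $e^{o(n)}$ candidates when $t\to\infty$. With a gap, the global minimizer converges at the rate known for correct models.

**Proposition 2 (Average Rate).** *Under Assumptions 2–3, let $\widehat\Theta$ minimize $\widehat R$ over $\mathcal M$. With probability tending to one, $\|\widehat\Theta-\Theta^*\|^2\le C/d$ and $\widehat\Theta\in\mathcal F(C,c\sqrt d)$.*

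### 3.2 Limit Distributions

For a given fit, define

$$H_i=\sum_jL''_{ij}(\widehat\theta_{ij})v_jv_j^\top,\qquad \Omega_i=\sum_j\omega_{ij}(\widehat\theta_{ij})v_jv_j^\top,\qquad Z_i=\Omega_i^{-1/2}H_i(\widehat a_i-a_i^*).$$

If the minimum in (2) is not attained, $Z_i$ is regarded as belonging to no set. Let $\Phi_k$ be the standard normal law on $\mathbb R^k$.

**Theorem 1 (Row Limit Distribution).** *Let Assumptions 1–2 hold, let $B,t\ge1$, and let $A\subset\mathbb R^k$ be a convex Borel set. With probability at least $1-5e^{-\sqrt n/B}$, every fit in $\mathcal F(B,t)$ satisfies*

$$\Big|\frac1n\#\{i:Z_i\in A\}-\Phi_k(A)\Big|\le Ct^{-1/4}.$$

The bound is simultaneous over fits. One may therefore run any algorithm from many starting values and select among the outputs by any rule.

For feasible inference, put

$$\widehat H_i=\sum_j\ell''_{ij}(\widehat\theta_{ij})v_jv_j^\top,\qquad \widehat\Omega_i=\sum_j\ell'_{ij}(\widehat\theta_{ij})^2v_jv_j^\top,\qquad W_i=\big|\widehat\Omega_i^{-1/2}\widehat H_i(\widehat a_i-a_i^*)\big|^2.$$

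Set $W_i=\infty$ when it is undefined. Let $q_\alpha$ be the $1-\alpha$ quantile of $\chi^2_k$.

**Theorem 2 (Coverage).** *Let Assumptions 1–2 hold, let $B$ be fixed and let $t\to\infty$. If $\widehat\Theta\in\mathcal F(B,t)$ with probability tending to one, then*

$$\frac1n\#\{i:W_i\le q_\alpha\}\ge1-\alpha-o_p(1).$$

*The left side converges in probability to $1-\alpha$ if $(nmp)^{-1}\sum_{i,j}L'_{ij}(\widehat\theta_{ij})^2=o_p(1)$. This last condition always holds when $p\to0$.*

**Corollary 1.** *Suppose the conditions of Theorem 2 hold conditionally on latent variables, with nonrandom constants. Suppose also that the rows are exchangeable and the algorithm is equivariant under their permutations, where in a network rows and columns are permuted together. Then $\liminf\mathrm P(W_1\le q_\alpha)\ge1-\alpha$, and the probability converges to $1-\alpha$ if $p\to0$.*

Indeed, $\mathrm P(W_1\le q_\alpha)$ is then the expected fraction of covered rows. The corollary applies to graphons of infinite rank with no smoothness.

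We turn to the nonrandom target. Write $\Theta^*=XY^\top$ with $Y^\top Y=mI_k$, and denote the rows of $X,Y$ by $x_i,y_j$. Put

$$H_i^*=\sum_jL''_{ij}(\theta^*_{ij})y_jy_j^\top,\qquad\Omega_i^*=\sum_j\omega_{ij}(\theta^*_{ij})y_jy_j^\top,\qquad\eta_i^*=\sum_j\ell'_{ij}(\theta^*_{ij})y_j.$$

Define $\widetilde H_j^*,\widetilde\Omega_j^*,\widetilde\eta_j^*$ in the same way, summing over $i$ with $x_i$ in place of $y_j$. Let

$$\zeta_{ij}=-y_j^\top H_i^{*-1}\eta_i^*-x_i^\top\widetilde H_j^{*-1}\widetilde\eta_j^*,\qquad 
\varsigma_{ij}^2=y_j^\top H_i^{*-1}\Omega_i^*H_i^{*-1}y_j+x_i^\top\widetilde H_j^{*-1}\widetilde\Omega_j^*\widetilde H_j^{*-1}x_i.$$

Let $\widehat\varsigma_{ij}$ be obtained by replacing $\Theta^*,L'',\omega$ with $\widehat\Theta,\ell'',(\ell')^2$. It does not depend on how $\widehat\Theta$ is factorized.

**Theorem 3 (Entrywise Limit Distribution).** *Under Assumptions 2–3, let $\widehat\Theta$ minimize $\widehat R$ over $\mathcal M$. Then $\varsigma_{ij}\asymp d^{-1/2}$ and*

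$$\frac1{nm}\sum_{i,j}|\widehat\theta_{ij}-\theta^*_{ij}-\zeta_{ij}|=O_p(1/d).$$

*For an entry $(i,j)$ drawn uniformly and independently of the data,*

$$(\widehat\theta_{ij}-\theta^*_{ij})/\varsigma_{ij}\Rightarrow\mathcal N(0,1).$$

*The interval $\widehat\theta_{ij}\pm z_{1-\alpha/2}\widehat\varsigma_{ij}$ has asymptotic coverage at least $1-\alpha$, and exactly $1-\alpha$ if $p\to0$.*

### 3.3 Sharpness of the Signal Condition

**Proposition 3.** *Consider Example 1 with $n=m$, $k=1$, complete data and standard normal errors. For every large fixed $t$ there is a sequence of rank-one mean matrices for which, with probability tending to one, some fit in $\mathcal F(4,t)$ satisfies*

$$n^{-1}\#\{i:Z_i\le0\}\le\tfrac12-c/t.$$

The fit is the first principal component with its large coordinates clipped. Thus $t\to\infty$ is necessary in Theorem 1, even under a correct model.

## 4 Conclusion

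Row-wise inference after a low-rank likelihood fit does not need a correct model or a global optimum. It is enough that the fit be bounded, nearly stationary and well above the noise level. With a gap, inference extends to the entries of the best low-rank approximation.

We have not treated growing ranks, tensors, or simultaneous coverage of all rows. The exact order of the error in Theorem 1, between $t^{-1}$ and $t^{-1/4}$, also remains open.

## Supplementary Material

### A. Technical Lemmas

We use the relations $pnm=dN$, $mp=d\gamma$ and $d\le\min(n,m)$. Conditions (F1) and (F3) can both hold only if

$$d\ge t^2\gamma/B^2.\tag{A.1}$$

We assume (A.1) in Sections B and C. We also take $t$ large, since Theorem 1 is otherwise trivial. Then $n,m\ge2B^2$, so omitting a diagonal term leaves $\sum_iu_iu_i^\top\succeq nI_k/2$ and $\sum_jv_jv_j^\top\succeq mI_k/2$.

Let $\varphi,\widetilde\varphi$ have Hessians at least $cI_k$ on a closed ball, and let $\bar x,\widetilde x$ be their minimizers on it. The first-order conditions give, for $x$ in the ball,

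$$c|x-\bar x|^2\le\nabla\varphi(x)^\top(x-\bar x),\qquad c|\bar x-\widetilde x|\le\sup|\nabla\varphi-\nabla\widetilde\varphi|.\tag{A.2}$$

We also use the following published results. For the first two, see Boucheron et al. (2013).

**(T1) Bernstein's inequality.** Let $\xi_l$ be independent and centered, with $\sum_l\mathrm E|\xi_l|^q\le q!\,vb^{q-2}/2$ for all $q\ge2$. Then $\mathrm P(|\sum_l\xi_l|>\sqrt{2vz}+bz)\le2e^{-z}$.

**(T2) Gaussian processes.** Let $\mathbb G$ be the isonormal process on a Hilbert space. A finite $\delta$-separated set $T$ satisfies $\delta\sqrt{\log|T|}\le C\,\mathrm E\max_T\mathbb G$ (Sudakov). If $\psi$ is a $\Lambda$-Lipschitz map from the ball of radius $B$ in $\mathbb R^k$ into the space, then $\mathrm E\sup_u\mathbb G(\psi(u))\le\Lambda B\sqrt k$ (Sudakov–Fernique).

**(T3) Convex sets.** Let $\xi_l\in\mathbb R^k$ be independent and centered, with total covariance $I_k$. For convex $A$, $|\mathrm P(\sum_l\xi_l\in A)-\Phi_k(A)|\le C\sum_l\mathrm E|\xi_l|^3$ (Bentkus, 2005). The points within distance $r$ of the boundary of $A$ have $\Phi_k$-measure at most $Cr$ (Ball, 1993).

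**(T4) Concentration.** Let $n$ events be determined by independent variables, each variable entering at most two events. The fraction of the events that occur differs from its mean by more than $x$ with probability at most $2e^{-nx^2}$. This follows from Hoeffding's lemma and the inequality $\mathrm E\prod_if_i\le\prod_i(\mathrm Ef_i^2)^{1/2}$ for functions with this dependence structure (Finner, 1992).

Put $\varepsilon_{ij}=\ell'_{ij}-L'_{ij}$.

**Lemma 1.** *Fix $K\ge1$. There is an event $\mathcal E$ of probability at least $1-e^{-N}$ on which*

$$\Big|\sum_{i,j}\alpha_i\beta_j\,\xi_{ij}(x_i^\top y_j)\Big|\le CN\|\alpha\|_\infty\big(\sqrt d\,\|\beta\|+\|\beta\|_\infty\big)$$

*for $\xi\in\{\varepsilon,\varepsilon'\}$, all $x_i,y_j\in[-K,K]^k$, and all $\alpha\in\mathbb R^n$, $\beta\in\mathbb R^m$. The bound also holds with $\alpha$ and $\beta$ exchanged on the right side. Here $C$ depends on $K$.*

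*Proof.* Fix $\beta$ with $\sqrt d\|\beta\|+\|\beta\|_\infty\le1$. Regard the sum as a continuous process indexed by $w=(\alpha,x,y)$ with $\|\alpha\|_\infty\le1$. The index set is a box of dimension at most $(k+1)N$, and the process vanishes at $w=0$.

Suppose two indices differ by at most $r$ in every coordinate. The $(i,j)$ term of the increment is centered, and its $q$th absolute moment is at most $p\,q!\,(Cr|\beta_j|)^q$. In the network case, split the sum into the parts $i<j$, $i=j$ and $i>j$, each of which has independent terms. Since $pnm\|\beta\|^2\le N$, (T1) bounds the increment by $Cr(\sqrt{Nz}+z)$ outside an event of probability $6e^{-z}$.

Chain along the grids of mesh $2^{-l}$, $l\ge0$. The grid at level $l$ has at most $e^{CN(l+1)}$ points. Take $z=C'N(l+1)$ with $C'$ large, and sum over links and levels. The supremum of the process is then at most $CN$ outside an event of probability $e^{-5N}$.

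This supremum is a seminorm in $\beta$. The unit ball of the norm $\sqrt d\|\beta\|+\|\beta\|_\infty$ has a $1/2$-net of at most $5^m$ points, and the maximum of a seminorm on the ball is at most twice its maximum on the net. A union bound over the net, the two choices of $\xi$ and the two orientations completes the proof. ∎

From now on $K$ is a sufficiently large constant. Write $\eta_i(x_i,y)=\sum_j\varepsilon_{ij}(x_i^\top y_j)y_j$.

**Lemma 2.** *On $\mathcal E$, let $(x,y)$ and $(\widetilde x,\widetilde y)$ be as in Lemma 1. Let $I$ be a set of rows, and put $r=\|(x-\widetilde x)1_I\|+\|y-\widetilde y\|$. Then*

$$\sum_{i\in I}|\eta_i(x_i,y)|\le CN\big(\sqrt{d|I|/n}+1\big),\tag{A.3}$$

$$\sum_{i\in I}|\eta_i(x_i,y)-\eta_i(\widetilde x_i,\widetilde y)|\le CN(\sqrt d\,r+1).\tag{A.4}$$

*The same bounds hold for columns. If $I$ contains all rows, then also*

$$|(\widehat R-R)(xy^\top)-(\widehat R-R)(\widetilde x\widetilde y^\top)|\le CN(\sqrt d\,r+1).\tag{A.5}$$

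*Proof.* Write each Euclidean length as an inner product with a unit vector, and expand in coordinates. Lemma 1 then gives (A.3).

For (A.4) and (A.5), differentiate along the segment from $(\widetilde x,\widetilde y)$ to $(x,y)$. The derivative is a sum of boundedly many expressions of the form in Lemma 1. In each of them $\alpha$ and $\beta$ are bounded. One of the two contains a coordinate of $(x-\widetilde x)1_I$ or of $y-\widetilde y$ as a factor, so its root mean square is at most $Cr$. Apply Lemma 1 and integrate. ∎

### B. Proof of Proposition 1

Let $\mathcal U=\{U:U^\top U=nI_k,\ \|U\|_\infty\le B\}$, and let $\mathcal B$ be the ball of radius $B^2$ in $\mathbb R^k$. For $U\in\mathcal U$, the function $b\mapsto(np)^{-1}\sum_iL_{ij}(u_i^\top b)$ has Hessian at least $cI_k$ on $\mathcal B$. Denote its gradient by $F_j(\cdot\,;U)$ and its minimizer on $\mathcal B$ by $b_j(U)$. The map $U\mapsto b(U)=(b_j(U))_{j\le m}$ is nonrandom.

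*Step 1: the range of $b$ is small.* Let $\mathbb H$ be the Sobolev space of $\mathbb R^k$-valued functions on $\mathcal B$ with $k$ square-integrable derivatives. Give $\mathbb H^m$ the root mean square norm, and put $F(U)=(F_j(\cdot\,;U))_{j\le m}$. Since $k>k/2$, the norm of $\mathbb H$ controls the supremum norm. Hence (A.2) gives

$$\|b(U)-b(\widetilde U)\|\le C\|F(U)-F(\widetilde U)\|_{\mathbb H^m}.\tag{B.1}$$

Now

$$F(U)=\frac1n\sum_i\psi_i(u_i),\qquad\psi_i(u)=\big(b\mapsto p^{-1}L'_{ij}(u^\top b)\,u\big)_{j\le m}.$$

The derivatives of $L_{ij}/p$ of orders $1$ to $k+2$ are uniformly bounded on compact sets. Each $\psi_i$ is therefore $C$-Lipschitz on $\{|u|\le B\}$. By (T2),

$$\mathrm E\sup_{U\in\mathcal U}\mathbb G(F(U))\le\frac1n\sum_i\mathrm E\sup_{|u|\le B}\mathbb G(\psi_i(u))\le C.$$

Take $\delta=\sqrt{t/d}$ and a maximal $\delta$-separated subset of $F(\mathcal U)$. By (T2), the logarithm of its size is at most $Cd/t$. By (B.1), we obtain a nonrandom set $\mathcal N_0$, no larger than this subset, such that every $b(U)$ is within $C\delta$ of $\mathcal N_0$.

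*Step 2: every fit is close to the range.* Work on $\mathcal E$ and take a fit in $\mathcal F(B,t)$. Put $\widehat b_j=Sv_j\in\mathcal B$ and $\Delta_j=\widehat b_j-b_j(U)$. Since $\widehat\theta_{ij}=u_i^\top\widehat b_j$,

$$np\,F_j(\widehat b_j;U)=h_j-\sum_i\varepsilon_{ij}(\widehat\theta_{ij})u_i.$$

Let $J=\{j:|h_j|\le np\}$. By (F2), $J$ misses at most a fraction $B/d$ of the columns. Sum the first inequality of (A.2) over $J$. Bound the terms with $h_j$ by Cauchy–Schwarz and (F2), and the noise terms by Lemma 1. This gives

$$c\|\Delta1_J\|^2\le\sqrt{B/d}\,\|\Delta1_J\|+\frac Cd\big(\sqrt d\,\|\Delta1_J\|+1\big).$$

Hence $\|\Delta1_J\|\le Cd^{-1/2}$. As $\Delta$ is bounded, also $\|\Delta\|\le Cd^{-1/2}$. So $\|VS-b^\circ\|\le C\delta$ for some $b^\circ\in\mathcal N_0$.

*Step 3: normalization.* Let $\bar b$ be $b^\circ$ with each nonzero column scaled to root mean square one. The $l$th column of $VS$ has root mean square $s_l\ge t\sqrt{\gamma/d}$, and scaling it in the same way gives the $l$th column of $V$. Therefore

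$$\|V-\bar b\|\le C\delta/s_k\le C(t\gamma)^{-1/2}.$$

For each $b^\circ\in\mathcal N_0$, choose a point $V^\circ$ of the compact set $\mathcal V$ nearest to $\bar b$, and let $\mathcal N$ consist of these points. Since $V\in\mathcal V$, we have $\|V-V^\circ\|\le2\|V-\bar b\|$. ∎

### C. Proofs of Theorems 1 and 2

Put $\rho=(t\gamma)^{-1/2}$. For $V\in\mathcal V$, let $a_i(V)$ minimize $(mp)^{-1}\sum_jL_{ij}(a^\top v_j)$ over $|a|\le B^2+1$. By (A.2),

$$|a_i(V)-a_i(V^\circ)|\le C\|V-V^\circ\|.\tag{C.1}$$

For each candidate $V^\circ\in\mathcal N$, define

$$a_i^\circ=a_i(V^\circ),\qquad\Omega_i^\circ=\sum_j\omega_{ij}(a_i^{\circ\top}v_j^\circ)v_j^\circ v_j^{\circ\top},\qquad\eta_i^\circ=\eta_i(a_i^\circ,V^\circ),\qquad Z_i^\circ=-(\Omega_i^\circ)^{-1/2}\eta_i^\circ.$$

The first two quantities are nonrandom. The eigenvalues of $H_i$, $\Omega_i$ and $\Omega_i^\circ$ all lie between $c\,mp$ and $C\,mp$.

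**Proof of Theorem 1.**

*Step 1: replacing the noise.* Work on $\mathcal E$. Take a fit in $\mathcal F(B,t)$ and a candidate with $\|V-V^\circ\|\le C\rho$. Write $\bar a_i=a_i(V)$ and $\eta_i=\eta_i(\widehat a_i,V)$, so that

$$\sum_jL'_{ij}(\widehat a_i^\top v_j)v_j=g_i-\eta_i.\tag{C.2}$$

Let $I=\{i:|g_i|\le\sqrt{mp}\}$. By (F2), $I$ misses at most a fraction $t^{-1/2}$ of the rows. Put $e=\|(\widehat a-\bar a)1_I\|$. From (A.2), (C.2) and Lemma 1,

$$ce^2\le(mp)^{-1/2}e+Cd^{-1}(\sqrt d\,e+1),$$

so $e\le Cd^{-1/2}$. With (C.1) and (A.1), this gives

$$\|(\widehat a-a^\circ)1_I\|+\|V-V^\circ\|\le C\rho.\tag{C.3}$$

Now (A.4) and (A.1) yield

$$\frac1n\sum_{i\in I}\frac{|\eta_i-\eta_i^\circ|}{\sqrt{mp}}\le\frac{C\gamma(\sqrt d\,\rho+1)}{\sqrt{d\gamma}}\le Ct^{-1/2}.\tag{C.4}$$

*Step 2: linearization.* Put $\kappa_i=(|g_i|+|\eta_i|)/\sqrt{mp}$. By (A.3), $n^{-1}\sum_{i\in I}\kappa_i\le C\sqrt\gamma$. By (A.2) and (C.2),

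$$|\widehat a_i-\bar a_i|\le C\kappa_i/\sqrt{mp}.$$

Suppose the right side is less than one. Then $\bar a_i$ is interior, so by strict convexity $a_i^*$ exists and equals $\bar a_i$. Taylor's formula in (C.2) gives

$$|H_i(\widehat a_i-a_i^*)-g_i+\eta_i|\le C\,mp\,|\widehat a_i-a_i^*|^2\le C\kappa_i^2.$$

Since $\omega_{ij}$ and $\omega'_{ij}$ are $O(p)$ on compact sets, we also have $|\Omega_i-\Omega_i^\circ|\le C\,mp\,(\kappa_i/\sqrt{mp}+\rho)$. The inverse square root is Lipschitz on symmetric matrices with spectrum in $[c,C]$. Hence

$$|Z_i-Z_i^\circ|\le C\Big(\frac{|g_i|+|\eta_i-\eta_i^\circ|+\kappa_i^2}{\sqrt{mp}}+\rho\kappa_i\Big).$$

Using $\min(x^2,1)\le x$ for $x\ge0$, we obtain

$$\min\{|Z_i-Z_i^\circ|,1\}\le C\Big(\frac{|g_i|+|\eta_i-\eta_i^\circ|}{\sqrt{mp}}+\kappa_i\big\{(mp)^{-1/4}+\rho\big\}\Big).$$

This also holds for the remaining rows, where $C\kappa_i\ge\sqrt{mp}$, with the left side read as one.

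We have $\sqrt\gamma\,(mp)^{-1/4}=(\gamma/d)^{1/4}\le Ct^{-1/2}$ and $\sqrt\gamma\rho=t^{-1/2}$. Averaging over $I$ and using (F2) and (C.4) therefore gives

$$\frac1n\sum_{i=1}^n\min\{|Z_i-Z_i^\circ|,1\}\le Ct^{-1/2}.\tag{C.5}$$

*Step 3: the union bound.* For a fixed candidate, $Z_i^\circ$ is a sum of independent centered vectors with total covariance $I_k$. Their third moments sum to at most $C(mp)^{-1/2}\le C/t$.

Put $r=t^{-1/4}$. Let $A^+$ be the closed $r$-neighborhood of $A$, and let $A^-$ be the set of points whose closed $r$-ball lies in the interior of $A$. Both sets are convex. By (T3),

$$|\mathrm P(Z_i^\circ\in A^\pm)-\Phi_k(A)|\le Ct^{-1/4}.$$

Each independent variable in Assumption 1 enters at most two of the $Z_i^\circ$. Apply (T4) with $x=C't^{-1/2}$ and $C'$ large. Since $\log|\mathcal N|\le Cn/t$, outside an event of probability $4e^{-n/t}$ we have

$$\big|n^{-1}\#\{i:Z_i^\circ\in A^\pm\}-\Phi_k(A)\big|\le Ct^{-1/4}$$

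for every candidate and both signs.

By (C.5), $|Z_i-Z_i^\circ|\le r$ except for a fraction $Ct^{-1/4}$ of the rows. For the other rows, $Z_i^\circ\in A^-$ implies $Z_i\in A$, which implies $Z_i^\circ\in A^+$. This proves the bound. Finally, (A.1) gives $t\le B\sqrt n$, so the failure probability is at most $e^{-N}+4e^{-n/t}\le5e^{-\sqrt n/B}$. ∎

**Proof of Theorem 2.** Let $\phi_{ij}$ be $\ell''_{ij}$ or $(\ell'_{ij})^2$. Put $\Psi_i(a,V)=\sum_j\phi_{ij}(a^\top v_j)v_jv_j^\top$, and let $\bar\Psi_i$ be the same function with $\mathrm E\phi_{ij}$ in place of $\phi_{ij}$.

On the relevant compact set, $|\phi_{ij}|$ and $|\phi'_{ij}|$ are at most $T_{ij}=M_{ij}+2M_{ij}^2$, and $\mathrm ET_{ij}+\mathrm ET_{ij}^2\le Cp$. Thus

$$|\Psi_i(\widehat a_i,V)-\Psi_i(a_i^\circ,V^\circ)|\le C\sum_jT_{ij}\big(|\widehat a_i-a_i^\circ|+|v_j-v_j^\circ|\big).$$

By Markov's inequality, the row sums of $T$ have root mean square $O_p(mp)$ and its column sums have root mean square $O_p(np)$. By Cauchy–Schwarz and (C.3), the average of the last display over $i\in I$ is $O_p(\rho\,mp)$. The same bound holds for $\bar\Psi_i$.

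For a fixed candidate, Chebyshev's inequality gives

$$\mathrm P\big(|\Psi_i(a_i^\circ,V^\circ)-\bar\Psi_i(a_i^\circ,V^\circ)|>(mp)^{3/4}\big)\le C(mp)^{-1/2}.$$

By (T4) and a union bound, the fraction of rows where this event occurs is $o_p(1)$ uniformly over $\mathcal N$. Consequently, outside an $o_p(1)$ fraction of the rows and uniformly over the rest,

$$\widehat H_i=H_i+o(mp),\qquad\widehat\Omega_i=\Omega_i+Q_i+o(mp),\qquad Q_i=\sum_jL'_{ij}(\widehat\theta_{ij})^2v_jv_j^\top\succeq0.$$

For these rows $W_i\le(1+o(1))|Z_i|^2$, and $W_i=(1+o(1))|Z_i|^2$ if $|Q_i|=o(mp)$. Moreover,

$$\frac1n\sum_i\frac{|Q_i|}{mp}\le\frac{B^2}{nmp}\sum_{i,j}L'_{ij}(\widehat\theta_{ij})^2\le Cp.$$

All claims now follow from Theorem 1, applied to balls with squared radii arbitrarily close to $q_\alpha$. ∎

### D. Proofs of Proposition 2 and Theorem 3

Work on $\mathcal E$. By Assumption 3-1, the rows of $X$ and $Y$ are bounded, $X^\top X\succeq c_0^2nI_k$, and $|x_i|\ge c_0$. Assumptions 2 and 3-2 give

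$$R(\Theta)-R(\Theta^*)\ge c\,dN\,\|\Theta-\Theta^*\|^2\qquad\text{for }\Theta\in\mathcal M.\tag{D.1}$$

**Proof of Proposition 2.**

*Step 1: the rate.* Every matrix in $\mathcal M$ has a factorization with bounded rows. To see this, choose a basis of maximal volume among its rows. By Cramer's rule, every row has coefficients in $[-1,1]$ in that basis.

Put $e=\|\widehat\Theta-\Theta^*\|$. Since $\widehat R(\widehat\Theta)\le\widehat R(\Theta^*)$, (D.1) and (A.5) give $e^2\le Cd^{-1/2}$, which tends to zero.

Set $\widehat X=\widehat\Theta Y/m$. Its rows are bounded and $\|\widehat X-X\|\le e$, so $\widehat X^\top\widehat X\succeq cnI_k$. Its columns therefore span the column space of $\widehat\Theta$, and

$$\widehat\Theta=\widehat X\widehat Y^\top,\qquad\widehat Y=\widehat\Theta^\top\widehat X(\widehat X^\top\widehat X)^{-1}.$$

The rows of $\widehat Y$ are bounded. From $\widehat Y-Y=(\widehat\Theta-\widehat XY^\top)^\top\widehat X(\widehat X^\top\widehat X)^{-1}$ we get $\|\widehat Y-Y\|\le Ce$. From $\widehat X=\widehat X\widehat Y^\top Y/m$ we get

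$$Y^\top(\widehat Y-Y)=0.\tag{D.2}$$

Applying (D.1) and (A.5) to this factorization gives $cde^2\le C(\sqrt d\,e+1)$. Hence

$$e+\|\widehat X-X\|+\|\widehat Y-Y\|\le Cd^{-1/2}.\tag{D.3}$$

*Step 2: approximate stationarity.* Let $\widehat g_i$ and $\widehat h_j$ be the gradients of $\widehat R(\widehat X\widehat Y^\top)$ with respect to $\widehat x_i$ and $\widehat y_j$. Call row $i$ bad if $|\widehat x_i-x_i|>c_1$, and define bad columns in the same way. Choose $c_1$ so small that $|\widehat\theta_{ij}|\le B-c_0/2$ whenever $i$ and $j$ are both good.

By (D.3), there are at most $CN/d$ bad rows and columns. Using $|L'_{ij}|\le Cp$ and (A.3),

$$\sum_{i\text{ bad}}|\widehat g_i|+\sum_{j\text{ bad}}|\widehat h_j|\le CN.$$

Replace each good $\widehat x_i$ by $\widehat x_i+sw_i$ with $|w_i|\le1$, and each bad $\widehat y_j$ by $(1-C_1s)\widehat y_j$. An entry in a bad column then has size at most $(B+Cs)(1-C_1s)$. An entry in a good column is either unchanged or has slack. So for a large constant $C_1$ and all small $s>0$, the new matrix lies in $\mathcal M$.

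The derivative of $\widehat R$ at $s=0$ is therefore nonnegative. Taking $w_i$ opposite to $\widehat g_i$ gives $\sum_{i\text{ good}}|\widehat g_i|\le C\sum_{j\text{ bad}}|\widehat h_j|$. The same argument applies to columns, and so

$$\sum_i|\widehat g_i|+\sum_j|\widehat h_j|\le CN.\tag{D.4}$$

The singular factors $U,V$ of $\widehat\Theta$ equal $\widehat X,\widehat Y$ times bounded $k\times k$ matrices, and $s_1\asymp s_k\asymp1$. Thus (F1) and (F3) hold with $t=c\sqrt d$, and (D.4) gives (F2). ∎

**Proof of Theorem 3.**

*Step 1: expansion of the scores.* Stack the vectors $\widehat x_i-x_i$ and $\widehat y_j-y_j$ into $\boldsymbol\delta\in\mathbb R^{Nk}$. Stack the $\eta_i^*$ and $\widetilde\eta_j^*$ into $\boldsymbol\eta$. The entrywise bound is inactive at $\Theta^*$, so the gradient of $R(XY^\top)$ vanishes at $(X,Y)$. In particular, $\eta_i^*=\eta_i(x_i,Y)$ and $\boldsymbol\eta$ is centered.

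The Hessian of $R(XY^\top)$ at $(X,Y)$ is $\mathbf D+\mathbf K$. Here $\mathbf D$ is block diagonal with blocks $H_i^*$ and $\widetilde H_j^*$, whose eigenvalues are of order $d$. The matrix $\mathbf K$ couples row $i$ and column $j$ through the block

$$L''_{ij}(\theta^*_{ij})y_jx_i^\top+L'_{ij}(\theta^*_{ij})I_k,$$

which has norm at most $Cp$.

Expand the expected part of each score by Taylor's formula. By (D.3), the lengths of the remainders sum to at most $Cpnm/d=CN$. Treat the noise part by (A.4), and use (D.4). We obtain

$$(\mathbf D+\mathbf K)\boldsymbol\delta=-\boldsymbol\eta+\mathbf r,\qquad\sum_{l=1}^N|\mathbf r_l|\le CN.\tag{D.5}$$

*Step 2: removing the rotation.* The Hessian is singular because the factorization is not unique. As in Chen et al. (2021), Wang (2022) and Kong and Zhang (2024), we add a penalty that vanishes at the estimator. For $w=(w_X,w_Y)$, define the symmetric matrix $\mathbf P$ by

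$$w^\top\mathbf Pw=p\|Y^\top w_Y\|_F^2.$$

Its blocks have norm at most $Cp$, and $\mathbf P\boldsymbol\delta=0$ by (D.2).

Put $T=w_XY^\top+Xw_Y^\top$. Apply (D.1) to $(X+sw_X)(Y+sw_Y)^\top$ and let $s\to0$. This gives $w^\top(\mathbf D+\mathbf K)w\ge cp\|T\|_F^2$. With $\Pi=YY^\top/m$, we have

$$\|T\|_F^2\ge\|T(I-\Pi)\|_F^2\ge cn\|(I-\Pi)w_Y\|_F^2,\qquad w^\top\mathbf Pw=pm\|\Pi w_Y\|_F^2.$$

Also $\sqrt m\,\|w_X\|_F\le\|T\|_F+C\sqrt n\,\|w_Y\|_F$. Together these bounds show that

$$\mathbf D+\mathbf K+\mathbf P\succeq c\,d\,I.\tag{D.6}$$

*Step 3: solving the equation.* Let $w=\boldsymbol\delta+\mathbf D^{-1}(\boldsymbol\eta-\mathbf r)$. By (D.5) and $\mathbf P\boldsymbol\delta=0$,

$$(\mathbf D+\mathbf K+\mathbf P)w=(\mathbf K+\mathbf P)\mathbf D^{-1}(\boldsymbol\eta-\mathbf r).$$

Each block of $(\mathbf K+\mathbf P)\mathbf D^{-1}\mathbf r$ has length at most $CpN/d\le C$. The $\eta_i^*$ are independent of one another, and so are the $\widetilde\eta_j^*$. All have second moments $O(d)$. Each block of $(\mathbf K+\mathbf P)\mathbf D^{-1}\boldsymbol\eta$ therefore has second moment at most $CN(p/d)^2d\le C$.

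By (D.6), the blocks of $w$ have root mean square $O_p(1/d)$. Hence the blocks of $\boldsymbol\delta+\mathbf D^{-1}\boldsymbol\eta$ have mean length $O_p(1/d)$. Substitute this into

$$\widehat\theta_{ij}-\theta_{ij}^*=y_j^\top(\widehat x_i-x_i)+x_i^\top(\widehat y_j-y_j)+(\widehat x_i-x_i)^\top(\widehat y_j-y_j).$$

By (D.3), the last term has mean absolute value $O(1/d)$. This proves the expansion.

*Step 4: the limit.* Since $|x_i|\ge c_0$, we have $\varsigma_{ij}^2\asymp1/d$. The variable $\zeta_{ij}$ is a sum of independent centered terms over row $i$ and column $j$. Their one common entry changes the variance from $\varsigma_{ij}^2$ by $O(p/d^2)$, and the Lyapunov ratio is $O(d^{-1/2})$. So $\zeta_{ij}/\varsigma_{ij}$ is asymptotically standard normal, uniformly in $(i,j)$. The expansion transfers this limit to a uniformly drawn entry.

Finally, repeat the variance argument in the proof of Theorem 2 for rows and for columns, with $(X,Y)$ as the only candidate and (D.3) in place of (C.3). For a uniformly drawn entry it gives

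$$\widehat\varsigma_{ij}^2=\varsigma_{ij}^2+\nu_{ij}+o_p(1/d).$$

Here $\nu_{ij}$ is defined like $\varsigma_{ij}^2$ with $(L')^2$ in place of $\omega$, so $0\le\nu_{ij}\le Cp/d$. Both coverage statements follow. ∎

### E. Proof of Proposition 3

Put $\lambda=2t$ and $\mathbf e=n^{-1/2}(1,\dots,1)^\top$. Take the mean matrix $\mu=\lambda\sqrt n\,\mathbf e\mathbf e^\top$, and let $E$ be the error matrix. Let $\widehat\sigma,\widehat u,\widehat v$ be the leading singular value and unit singular vectors of $\mu+E$, with $\mathbf e^\top\widehat v\ge0$.

By Benaych-Georges and Nadakuditi (2012), in probability,

$$\widehat\sigma/\sqrt n\to\lambda+\lambda^{-1},\qquad|\mathbf e^\top\widehat u|\to c_\lambda,\qquad\mathbf e^\top\widehat v\to c_\lambda,\qquad c_\lambda=(1-\lambda^{-2})^{1/2}.$$

Since $|E|/\sqrt n\to2<\lambda+\lambda^{-1}$, we have $\widehat u^\top\mu\widehat v>0$ with probability tending to one. Hence $\mathbf e^\top\widehat u\to c_\lambda$.

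By rotation invariance, the components of $\widehat u$ and $\widehat v$ orthogonal to $\mathbf e$ have uniformly distributed directions. The empirical laws of the coordinates of $\sqrt n\,\widehat u$ and $\sqrt n\,\widehat v$ therefore converge, with their second moments, to $\mathcal N(c_\lambda,\lambda^{-2})$.

For the fit $\widehat\sigma\widehat u\widehat v^\top$, all scores vanish and

$$(Z_i)_{i\le n}=\widehat\sigma\widehat u-\mu\widehat v.$$

The empirical law of the $Z_i$ thus converges to $\mathcal N\big(c_\lambda/\lambda,(1+\lambda^{-2})^2\big)$. This law gives $(-\infty,0]$ a mass of at most $1/2-c/\lambda$.

Now clip the coordinates of $\sqrt n\,\widehat u$ and $\sqrt n\,\widehat v$ at $\pm3$, rescale to root mean square one, and keep $\widehat\sigma$. With probability tending to one, each vector changes by at most $Ce^{-\lambda^2}$ in root mean square. The scores then have root mean square at most $C\lambda e^{-\lambda^2}\sqrt n$, and $(Z_i)$ changes by at most $C\lambda e^{-\lambda^2}$ in root mean square.

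For large $t$, conditions (F1) and (F2) hold with $B=4$. Condition (F3) holds because $\tau\to(\lambda+\lambda^{-1})/2>t$. The change in the fraction of nonpositive $Z_i$ is exponentially small in $\lambda^2$, which proves the claim. ∎

## References

Abbe, E., Fan, J., Wang, K., Zhong, Y., 2020. Entrywise eigenvector analysis of random matrices with low expected rank. *Annals of Statistics* 48, 1452–1474.

Armstrong, T.B., Kolesár, M., Plagborg-Møller, M., 2022. Robust empirical Bayes confidence intervals. *Econometrica* 90, 2567–2602.

Bai, J., 2003. Inferential theory for factor models of large dimensions. *Econometrica* 71, 135–171.

Bai, J., Ng, S., 2023. Approximate factor models with weaker loadings. *Journal of Econometrics* 235, 1893–1916.

Ball, K., 1993. The reverse isoperimetric problem for Gaussian measure. *Discrete & Computational Geometry* 10, 411–420.

Benaych-Georges, F., Nadakuditi, R.R., 2012. The singular values and vectors of low rank perturbations of large rectangular random matrices. *Journal of Multivariate Analysis* 111, 120–135.

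Bentkus, V., 2005. A Lyapunov-type bound in $\mathbb R^d$. *Theory of Probability and Its Applications* 49, 311–323.

Berk, R., Brown, L., Buja, A., Zhang, K., Zhao, L., 2013. Valid post-selection inference. *Annals of Statistics* 41, 802–837.

Boucheron, S., Lugosi, G., Massart, P., 2013. *Concentration Inequalities*. Oxford University Press.

Chatterjee, S., Dembo, A., 2016. Nonlinear large deviations. *Advances in Mathematics* 299, 396–450.

Chen, M., Fernández-Val, I., Weidner, M., 2021. Nonlinear factor models for network and panel data. *Journal of Econometrics* 220, 296–324.

Cui, C., Xu, G., 2026. Identifiability and inference for generalized latent factor models. *Journal of the American Statistical Association*, to appear.

Davison, A., Austern, M., 2023. Asymptotics of network embeddings learned via subsampling. *Journal of Machine Learning Research* 24.

Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O., Roth, A., 2015. Generalization in adaptive data analysis and holdout reuse. *Advances in Neural Information Processing Systems* 28.

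Eldan, R., 2018. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. *Geometric and Functional Analysis* 28, 1548–1596.

Fan, J., Yan, Y., Zheng, Y., 2024. When can weak latent factors be statistically inferred? arXiv preprint.

Finner, H., 1992. A generalization of Hölder's inequality and some probability inequalities. *Annals of Probability* 20, 1893–1901.

Huang, C., Gu, Y., 2026. From good starts to optimal inference: generalized latent factor models with missing data. arXiv:2609.11740.

Kong, X., Zhang, T., 2024. Generalized matrix factor model. arXiv:2409.10001.

Li, J., et al., 2023. Statistical inference on latent space models for network data. arXiv preprint.

Ma, Z., Ma, Z., Yuan, H., 2020. Universal latent space model fitting for large networks with edge covariates. *Journal of Machine Learning Research* 21.

Maleki, A., et al., 2026. High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076.

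Tang, M., Cape, J., 2025. Eigenvector fluctuations and limit results for random graphs with infinite rank kernels. arXiv preprint.

Wang, F., 2022. Maximum likelihood estimation and inference for high dimensional generalized factor models with application to factor-augmented regressions. *Journal of Econometrics* 229, 180–200.

White, H., 1982. Maximum likelihood estimation of misspecified models. *Econometrica* 50, 1–25.
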